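\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter\let\c@equation\c@thm\makeatother
\numberwithin{equation}{subsection}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}

\title{Lyapunov's center theorem for resonant holomorphic Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study periodic solutions near an isolated equilibrium of a holomorphic Hamiltonian system. We show that, in the complex domain, Lyapunov's center theorem needs no non-resonance hypothesis: every non-zero eigenvalue, of any multiplicity and Jordan type, gives an invariant analytic surface filled with periodic solutions. We also prove a counterpart of the Weinstein--Moser theorem with no definiteness hypothesis. Its lower bound is exponential in the number of Jordan blocks, and is sharp at a semisimple $1:\cdots:1$ resonance.
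\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $H$ be a holomorphic function near $0\in\C^{2n}$, with $H(0)=0$ and with an isolated critical point at $0$. Let $X$ be its Hamiltonian vector field, let $A=DX(0)$, and let $\lambda\neq0$ be an eigenvalue of $A$. Suppose that $\lambda$ is simple and that $\pm\lambda$ are the only eigenvalues in $\Z\lambda$. Then Lyapunov's center theorem \cite{Ly}, proved with convergent power series in \cite[\S\S16--17]{SM}, gives a smooth invariant surface through $0$ on which the equations of motion read
\[
\dot\xi=\alpha(\xi\eta)\,\xi,\qquad \dot\eta=-\alpha(\xi\eta)\,\eta,\qquad \alpha(0)=\lambda .
\]
Can the hypothesis on $\lambda$ be dropped? For real solutions it cannot: Moser \cite{Mo} gave a real polynomial Hamiltonian, with double eigenvalues $\pm i$, that has no non-constant real periodic solution. This leaves the question open in the complex domain, where the power series proof takes place, and we know of no earlier answer there. In this paper, we show that the hypothesis can be dropped entirely, provided that the surface is allowed to be singular.

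\subsection{Loops and orbits}
We first fix some language. A \emph{loop} of period $T\in\C^\times$ is a non-constant map $z:\R/2\pi\Z\to\C^{2n}$ such that
\[
z'(\theta)=\tfrac{T}{2\pi}X(z(\theta)).
\]
We write $z(\theta)=\sum_k z_ke^{ik\theta}$. Two loops $z,\tilde z$ of the same period define the same \emph{orbit} if they differ by a complex shift of time, that is, if there is $\gamma\in\C^\times$ with $\tilde z_k=\gamma^kz_k$ for all $k$. Once $\lambda\in\C^\times$ is fixed, a \emph{$\delta$-loop} is a loop with $|T-2\pi i/\lambda|<\delta$ and $\sup|z|<\delta$. Periods need not be minimal.

A loop is \emph{two-sided} if $z_k\ne0$ for some $k>0$ and for some $k<0$. A small loop that is not two-sided extends to a holomorphic function of $e^{i\theta}$, or of $e^{-i\theta}$, on the unit disc. It therefore lies on a separatrix, inside $H^{-1}(0)$. In Lyapunov's surface, the separatrices are the two axes, and the curves $\xi\eta=s\neq0$ carry two-sided loops.

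Following the flow around a loop gives a return map on a transversal inside the energy level. The \emph{multiplicity} of the orbit is the multiplicity of the resulting fixed point; see \S\ref{subsec:return}.

\subsection{The center theorem}
Our first result is the following.

\begin{thm}\label{thm:center}
Let $\lambda$ be any non-zero eigenvalue of $A$. There are an integer $m\geq1$, a holomorphic germ $\alpha$ with $\alpha(0)=\lambda/m$, and a finite holomorphic germ $\Psi:(\C^2,0)\to(\C^{2n},0)$ such that
\[
\alpha(\xi\eta)\Big(\xi\frac{\partial\Psi}{\partial\xi}-\eta\frac{\partial\Psi}{\partial\eta}\Big)=X\circ\Psi
\]
and such that $\Psi(\zeta\xi,\zeta^{-1}\eta)=\Psi(\xi,\eta)$ whenever $\zeta^m=1$.
\end{thm}

Since $\Psi$ is finite, its image is a germ of analytic surface. This surface is invariant under $X$. For small $s\ne0$, the image of $\xi\eta=s$ carries a two-sided loop of period $2\pi i/(m\alpha(s))$, and this period tends to $2\pi i/\lambda$. We allow $A$ to be singular.

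\subsection{Counting orbits}
For $r\ge0$, let
\[
N(r)=\sum_{d=0}^{r-1}\sum_{j=0}^{d}4^j\binom dj^2 .
\]
The values for $r=1,\dots,5$ are $1,6,39,284,2205$. We have $N(r)\geq r$, and the Cauchy--Schwarz inequality gives $N(r)\ge9^{r-1}/r$ for $r\geq1$.

\begin{thm}\label{thm:count}
Let $\lambda\in\C^\times$. For $k,j\geq1$, let $r_{k,j}$ be the number of Jordan blocks of $A$ with eigenvalue $k\lambda$ and size at least $j$. Then at least one of the following holds.
\begin{enumerate}
\item For every $\delta>0$, there is a two-sided $\delta$-loop in $H^{-1}(0)$.
\item For every small $\delta>0$, there is $\epsilon>0$ with this property: if $0<|h|<\epsilon$, then the $\delta$-loops in $H^{-1}(h)$ form finitely many orbits, whose multiplicities are finite and add up to at least $\sum_{k,j}N(r_{k,j})$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:n}
Suppose that $A$ is invertible and that (1) fails for every $\lambda$. Then every small non-zero energy level carries at least $n$ orbits near $0$, counted with multiplicity.
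\end{cor}

At a semisimple $1:\cdots:1$ resonance, the bound of Theorem \ref{thm:count} is attained. We write $H_d$ for the part of $H$ of degree $d$.

\begin{thm}\label{thm:generic}
Suppose that $\lambda$ is a semisimple eigenvalue of multiplicity $r$, and that $\pm\lambda$ are the only eigenvalues in $\Z\lambda$. There is a dense Zariski open set of quartic forms, depending only on $\lambda$, $H_2$ and $H_3$, such that the following holds when $H_4$ lies in this set.

For small $\delta$, there is no two-sided $\delta$-loop in $H^{-1}(0)$. For small $h\ne0$, the $\delta$-loops in $H^{-1}(h)$ form exactly $N(r)$ orbits, each of multiplicity one. As $h\to0$, these orbits have representatives tending to $0$, and their periods tend to $2\pi i/\lambda$.
\end{thm}

\begin{rem}
These theorems do not produce real orbits, and Theorem \ref{thm:count} does not bound the number of distinct orbits from below, beyond showing that there is one. For a real system, Theorem \ref{thm:generic} gives an upper bound on the number of real orbits, because two real loops define the same orbit only if they differ by a real shift.
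\end{rem}

\subsection{Relation to earlier work}
The real existence theorems at a resonance all involve a sign condition.
\begin{itemize}
\item Weinstein \cite{We} found $n$ orbits on each low energy level when the Hessian is definite. Moser \cite{Mo} needs definiteness only on the resonant subspace.
\item Fadell--Rabinowitz \cite{FR} and Chow--Mallet-Paret--Yorke \cite{CMY} obtain bifurcation when the Hessian has non-zero signature on that subspace. Bartsch \cite{Ba} studies the energy levels in this setting, and orbits in the zero level play a role there like that of (1) above. For degenerate equilibria, see Szulkin \cite{Sz} and Dancer--Rybicki \cite{DR}.
\end{itemize}
The signature is zero in Moser's example, and it has no meaning for a complex Hamiltonian. In place of it we use the positivity of complex intersection numbers. This principle is well known in bifurcation theory. It shows that a holomorphic eigenvalue problem bifurcates at an eigenvalue of any multiplicity (see Ize \cite{Iz}), and it underlies Zhang's work on periodic points of holomorphic maps \cite{Zh}. Applied directly to loops, however, it detects only the separatrices, which already form a bifurcating branch. Our task is to find the two-sided loops.

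\subsection{Examples}
We work on $\C^4$, with $\dot x_j=\partial H/\partial y_j$ and $\dot y_j=-\partial H/\partial x_j$, and we take $\lambda=i$. Let $\ell=x_1y_1+x_2y_2$.

In the first two examples $H=i\ell+P$, where $P$ has equal degree in $x$ and $y$ in each monomial, and the linear part of the vector field of $P$ is nilpotent. After the substitution $(x,y)\mapsto(e^{i\theta}x,e^{-i\theta}y)$, Lemma \ref{lem:constant} shows that the small loops are the maps $\theta\mapsto(e^{i\theta}x,e^{-i\theta}y)$ with $dP=\kappa\,d\ell$ at $(x,y)$ for some small $\kappa$.

\subsubsection{The surface can be singular}
Let $P=x_2y_1+\frac12x_1^2y_2^2$. The two-sided loops are given by $x_2=\kappa x_1$, $y_1=\kappa y_2$ and $x_1y_2=\kappa^2\neq0$. So the only possible surface is
\[
(x_1,x_2,y_1,y_2)=(\xi^2,\ \xi^3\eta,\ \xi\eta^3,\ \eta^2).
\]
It is singular, since it is tangent to the $(x_1,y_2)$-plane and covers that plane twice.

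\subsubsection{The first alternative in Theorem \ref{thm:count} is needed}
Let $P=x_2y_1\ell$, so that $A$ is semisimple. At a point with $\ell\ne0$, the equation $dP=\kappa\,d\ell$ gives $d(x_2y_1)=\kappa'd\ell$ for some $\kappa'$. This forces $x_2=y_1=0$, and so $\ell=0$. Thus all small loops have $\ell=0$ and $H=0$.

\subsubsection{The equilibrium must be isolated}
Let $H=(i+x_2)x_1y_1$. Then $x_2$ and $\dot y_2=-x_1y_1$ are constant along solutions. Every loop has $x_1y_1=0$, and none is two-sided.

\subsection{Outline of the proof}
Lyapunov--Schmidt reduction identifies the small loops with points of a finite-dimensional analytic set with an action of $\C^\times$. The separatrices are the points that the action contracts to an equilibrium. We discard them and pass to the quotient. If (1) of Theorem \ref{thm:count} fails, then the energy makes this quotient a branched covering of a disc minus the critical values, both for $H$ and for its small perturbations.

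We then perturb $H$ so that each Jordan type splits into semisimple resonances. Theorem \ref{thm:generic}, which comes down to a Chern number, counts sheets of the perturbed covering over very small energies. These sheets continue over the whole disc, whose size does not depend on the perturbation. Finally, we obtain $\Psi$ from an arc of two-sided loops.

\subsection{Notation and conventions}
\begin{itemize}
\item The symplectic form is $\omega$, and $\omega(X,\cdot)=dH$. We use the maximum norm on $\C^{2n}$.
\item Multiplying $H$ by $i/\lambda$, we assume in the proofs that $\lambda=i$. We write $T=2\pi(1+t)$.
\item We let $W$ be the Banach space of $\C^{2n}$-valued Fourier series with norm $\sum_k|z_k|$. The scalar series form a Banach algebra, so a holomorphic germ on $\C^{2n}$ acts holomorphically on a neighborhood of $0$ in $W$. On small loops of bounded period, this norm is comparable to $\sup|z|$, because $z'=O(\sup|z|)$.
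\item For a polynomial $c$ with terms of degrees $2$ and $4$ only, we let $H_c=H+c$, with vector field $X_c$. We always take $c$ close to $0$.
\item We use the basic theory of analytic sets and their branched coverings, as in \cite{Ch}.
\end{itemize}

\part{The space of small loops}

In this part, we describe the small solutions of
\[
z'=(1+t)X_c(z),\qquad z\in W, \tag{$*$}
\]
and study the energy as a function on their orbits.

\section{Reduction to finite dimensions}

\subsection{Away from resonance}
We begin with a case in which there are no small loops.

\begin{lem}\label{lem:constant}
Let $Y_b$ be a holomorphic family of vector fields near $0\in\C^{2n}$, and let $B=DY_{b_0}(0)$. Suppose that $ik-B$ is invertible for all integers $k\neq0$. If $b$ is close to $b_0$ and $z\in W$ is a small solution of $z'=Y_b(z)$, then $z$ is constant.
\end{lem}
\begin{proof}
Let $R=Y_b-B$. For $k\neq0$ we have $z_k=(ik-B)^{-1}(R(z)-R(z_0))_k$. These inverses are uniformly bounded, and the Lipschitz constant of $R$ on $W$ tends to $0$ as $(b,z)\to(b_0,0)$. Hence the norm of $z-z_0$ is at most half of itself.
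\end{proof}

\subsection{The reduced equation}
Fix $K\geq1$ such that $ik-A$ is invertible for $|k|>K$. Let $V\subset W$ be the space of series $v=(z_k)_{|k|\leq K}$. The group $\C^\times$ acts on $V$ by $(\gamma v)_k=\gamma^kz_k$. Put
\[
\|v\|_+=\max_{1\le k\le K}|z_k|^{1/k},\qquad \|v\|_-=\max_{1\le k\le K}|z_{-k}|^{1/k},
\]
so that $\|\gamma v\|_\pm=|\gamma|^{\pm1}\|v\|_\pm$. Let $V^\circ\subset V$ be the set where both are non-zero.

Write $z=v+u$, where $u$ has only modes $|k|>K$. Those modes of $(*)$ read
\[
u_k=(ik-A)^{-1}\big((1+t)X_c(z)-Az\big)_k .
\]
The right side has zero derivative in $z$ at $(c,t,z)=0$. By the implicit function theorem, there is a unique small solution $u(c,t,v)$. It is holomorphic for small $c$ and $t$ and for $v$ in a polydisc
\[
D=\{|z_0|<\rho_0,\ \|v\|_+<\rho_0,\ \|v\|_-<\rho_0\},
\]
and it vanishes at $v=0$. Let $z(c,t,v)=v+u(c,t,v)$. Let $F_c(t,v)\in V$ be the value of $z'-(1+t)X_c(z)$ on this series, and let $E_c(t,v)$ be the mean value of $H_c(z)$. The small solutions of $(*)$ correspond to the zeros of $F_c$, and $E_c$ is their energy.

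\begin{lem}\label{lem:weights}
The functions $F_c$, $E_c$ and $u_k$ extend holomorphically to
\[
\C^\times D=\{|z_0|<\rho_0,\ \|v\|_+\|v\|_-<\rho_0^2\}.
\]
The extension of $F_c$ is equivariant, that of $E_c$ is invariant, and $u_k(\gamma v)=\gamma^ku_k(v)$. Moreover:
\begin{enumerate}
\item Two small loops with the same $t$ define the same orbit if and only if their points in $V$ lie in the same $\C^\times$-orbit.
\item A small loop is two-sided if and only if $v\in V^\circ$.
\item If $F_c(t,v)=0$ and $v\notin V^\circ$, then $X_c(z_0)=0$ and $E_c(t,v)=H_c(z_0)$.
\end{enumerate}
\end{lem}
\begin{proof}
By uniqueness, $u$ commutes with real shifts of $\theta$. So the Taylor series in $v$ of $u_k$, and of the $k$-th mode of $F_c$, involve only monomials of weight $k$. That of $E_c$ involves only monomials of weight $0$. Such a series converges absolutely at $\gamma v$ if it does so at $v$. This gives the extensions and (1).

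If $\|v\|_-=0$, then every monomial of negative weight vanishes at $v$, so $z$ has no negative modes. Together with the symmetric statement, this gives (2). For (3), let $\gamma$ tend to $0$ or $\infty$ so that $\gamma v\to z_0$. Then $F_c(t,z_0)=0$ and $E_c(t,v)=E_c(t,z_0)$, and $z(c,t,z_0)$ is the constant $z_0$.
\end{proof}

\section{The energy as a branched covering}

In this section, we show that the two-sided orbits form a curve that is finite over the energy line.

\subsection{Return maps}\label{subsec:return}
Let $z$ be a loop of period $T$ for $H_c$, and let $\Sigma$ be a hyperplane through $z(0)$ transverse to $X_c$. The holomorphic flow along the time segment $[0,T]$, followed by a small correction in time, gives a germ $P_c:\Sigma\to\Sigma$ fixing $z(0)$. It depends holomorphically on $c$ and preserves $H_c$.

At $z(0)$ we have $dH_c\neq0$ and $dH_c(X_c)=0$, so $H_c$ is a coordinate on $\Sigma$. The multiplicity of the orbit is the multiplicity of $z(0)$ as a zero of $P_c-\mathrm{id}$ on the level set of $H_c$ in $\Sigma$. Other choices give maps that are conjugate under the flow.

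\begin{lem}\label{lem:return}
Let $z$ be a small two-sided loop for $H_c$.
\begin{enumerate}
\item A fixed point $\sigma$ of $P_c$ near $z(0)$ gives a loop near $z$. This loop lies in the orbit of $z$ only if $\sigma=z(0)$.
\item For $c'$ near $c$, every loop for $H_{c'}$ near $z$, with period near $T$, lies in the orbit given by a fixed point of $P_{c'}$ near $z(0)$.
\item The point $z(0)$ is not an isolated fixed point of $P_c$ on $\Sigma$.
\end{enumerate}
\end{lem}
\begin{proof}
The action of $\C^\times$ on $V^\circ$ is proper. Hence a loop that is near $z$ and in its orbit is $\gamma z$ for some $\gamma$ near $1$. It is then a small time shift of $z$, and by transversality it starts on $\Sigma$ only if the shift is zero. This proves (1).

For (2), shift the loop by a small complex time so that it starts on $\Sigma$. For (3), note that $P_c$ preserves the coordinate $H_c$. Its fixed points are therefore defined by $2n-2$ equations on a manifold of dimension $2n-1$.
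\end{proof}

\subsection{Properness}\label{subsec:proper}
For this subsection, we assume that (1) of Theorem \ref{thm:count} fails. Consider the compact set
\[
B=\{(t,v):\ |t|\leq\tau,\ |z_0|\leq\rho,\ \|v\|_+=\|v\|_-\leq\rho\}.
\]
The condition $\|v\|_+=\|v\|_-$ selects one circle in each $\C^\times$-orbit in $V^\circ$, in the manner of Kempf--Ness \cite{KN}. Let $\partial'B$ be the part of $B$ where $|z_0|=\rho$ or $\|v\|_+=\rho$.

\begin{lem}\label{lem:box}
If $\tau$ is small, and $\rho$ is small in terms of $\tau$, then there is $\epsilon>0$ such that the following hold for all small $c$.
\begin{enumerate}
\item No zero of $F_c$ in $B$ has $|t|=\tau$ and $v\in V^\circ$.
\item No zero of $F_c$ in $\partial'B$ has $|E_c|\le\epsilon$.
\item The function $H_c$ has finitely many critical points with $|z_0|\le\rho$.
\end{enumerate}
\end{lem}
\begin{proof}
For small $t\neq0$, the matrices $ik-(1+t)A$ with $k\ne0$ are all invertible. So (1) follows from Lemma \ref{lem:constant} and the compactness of the circle $|t|=\tau$.

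Take $B$ so small that it contains no two-sided loop of $H$ of energy $0$, and that $0$ is the only critical point of $H$ with $|z_0|\le\rho$. By Lemma \ref{lem:weights}, every common zero of $F_0$ and $E_0$ in $B$ then has $v=0$. So there is no common zero on $\partial'B$, and (2) follows by compactness.

For small $c$, no critical point of $H_c$ has $|z_0|=\rho$. Those inside form a compact analytic set, which is finite.
\end{proof}

Let $\Delta_c$ be the disc $|h|<\epsilon$ with the values of $H_c$ at these critical points removed. It is connected, and $\Delta_0$ is the punctured disc. Define
\[
C_c=\big\{(t,v):\ |t|<\tau,\ |z_0|<\rho,\ 0<\|v\|_+\|v\|_-<\rho^2,\ F_c=0,\ E_c\in\Delta_c\big\}\big/\C^\times .
\]
The quotient $V^\circ/\C^\times$ is an open subset of the affine variety whose coordinate ring is spanned by the invariant monomials. Locally it is the quotient of a slice by a finite group. Hence $C_c$ is a locally closed analytic subset of an affine space.

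\begin{prop}\label{prop:cover}
For small $c$, the map $E_c:C_c\to\Delta_c$ is proper and has finite fibers. There is an integer $d_c\geq0$ such that every fiber has at most $d_c$ points, with equality outside a discrete subset of $\Delta_c$.
\end{prop}
\begin{proof}
Take a sequence in $C_c$ whose energies tend to $h\in\Delta_c$. Choose representatives in $B$, and pass to a limit $(t,v)\in B$. Since $h$ is not one of the removed values, Lemma \ref{lem:weights}(3) gives $v\in V^\circ$. By Lemma \ref{lem:box}, we have $|t|<\tau$ and $(t,v)\notin\partial'B$. So the limit defines a point of $C_c$, and $E_c$ is proper.

The fibers are compact analytic subsets of an affine space, so they are finite, and $\dim C_c\leq1$. By Lemma \ref{lem:return}(1) and (3), the space $C_c$ has no isolated points. It is therefore empty or of pure dimension one. A finite map from such a space to the connected curve $\Delta_c$ is a branched covering, and we let $d_c$ be its degree.
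\end{proof}

\begin{prop}\label{prop:semi}
Let $h\in\Delta_0$. The orbits in the fiber of $C_0$ over $h$ have finite multiplicities $\nu_1,\dots,\nu_a$, and $\nu_1+\dots+\nu_a\geq d_c$ for all $c$ sufficiently close to $0$.
\end{prop}
\begin{proof}
Choose representatives $z^{(1)},\dots,z^{(a)}$ in $B$. Since the fiber is finite, Lemma \ref{lem:return}(1) shows that each $z^{(l)}(0)$ is an isolated fixed point on its energy level. So $\nu_l$ is finite.

Suppose that $(c,h')\to(0,h)$, and take points of $C_c$ over $h'$, represented in $B$. As in the previous proof, each limit point represents a point of $C_0$ over $h$. Thus, for $(c,h')$ near $(0,h)$, every point of $C_c$ over $h'$ is represented by a loop near some $z^{(l)}$. By Lemma \ref{lem:return}(2), it comes from a fixed point of $P_c$ near $z^{(l)}(0)$ on the level $h'$. By Rouch\'e's theorem, there are at most $\nu_l$ such fixed points. Now choose $h'$ near $h$ whose fiber has $d_c$ points.
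\end{proof}

\part{Counting loops}

In this part, we compute the number of orbits in the general semisimple case, and use it to bound $d_c$ for well-chosen $c$.

\section{The general semisimple resonance}

In this section, we prove Theorem \ref{thm:generic} and keep its hypotheses.

\subsection{The reduced action}
Let $U_\pm=\ker(A\mp i)$, and let $U'$ be the sum of the other generalized eigenspaces. The spaces $U_\pm$ are isotropic of dimension $r$, and they are orthogonal to $U'$. The pairing $\ell(x,y)=\omega(Ax,y)$ on $U_+\times U_-$ is perfect. Write $W=M\oplus M'$, where
\[
M=U_+e^{i\theta}\oplus U_-e^{-i\theta},\qquad M'=\{u:\ u_{1}\in U_-\oplus U',\ u_{-1}\in U_+\oplus U'\}.
\]
Let $\langle a,b\rangle$ be the mean value of $\omega(a,b)$. This pairing is non-degenerate on $M$, and $M$ is orthogonal to $M'$.

The operator $d/d\theta-A$ is invertible on each mode of $M'$, with inverse $O(1/k)$. By the implicit function theorem, there is a unique small $u(t,x,y)\in M'$ such that $z=xe^{i\theta}+ye^{-i\theta}+u$ satisfies
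\[
R:=z'-(1+t)X(z)\in M .
\]
Both $u$ and $u'$ are holomorphic with values in $W$. Since $d/d\theta-(1+t)A$ preserves $M$ and $M'$, the function $u$ vanishes to second order in $(x,y)$. The proof of Lemma \ref{lem:weights} applies here, with $\gamma(x,y)=(\gamma x,\gamma^{-1}y)$. Define
\[
f_t(x,y)=\frac1{2\pi}\int_0^{2\pi}\Big((1+t)H(z)-\tfrac12\omega(z',z)\Big)\,d\theta .
\]

\begin{lem}\label{lem:action}
The series $z$ is a solution if and only if $(x,y)$ is a critical point of $f_t$. We have
\[
f_t=t\ell+q_t+(\text{terms of bidegree }(d,d)\text{ with }d\geq3),
\]
where $q_t$ has bidegree $(2,2)$. The mean value of $H(z)$ is $\ell$ plus terms of bidegree $(d,d)$ with $d\geq2$. For fixed $H_2$ and $H_3$, the form $q=q_0$ is a surjective affine function of $H_4$.
\end{lem}
\begin{proof}
Integration by parts shows that the derivative of $f_t$ in the direction $b\in M$ is $-\langle R,b+Du(b)\rangle=-\langle R,b\rangle$. It vanishes for all $b$ exactly when $R=0$.

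Invariance under shifts allows only bidegrees $(d,d)$. For $z\in M$ we have $\frac12\omega(z',z)=H_2(z)=\ell(x,y)$, and this gives the leading terms.

The spaces $M$ and $M'$ are orthogonal for the quadratic part of the integral. So only the quadratic part of $u$ contributes to $q$, and that part depends only on $H_2$ and $H_3$. The contribution of $H_4$ is the part of $H_4(x+y)$ of bidegree $(2,2)$, which is arbitrary.
\end{proof}

\subsection{Proof of Theorem \ref{thm:generic}}
We take $H_4$ such that $q$ is general in the sense of Lemma \ref{lem:chern}. By Lemma \ref{lem:action}, this holds on a dense Zariski open set.

Let $(x,y)$ be a small critical point of $f_t$ with $x,y\ne0$. The equation $\partial f_t/\partial y=0$ gives $t\,\ell(x,\cdot)=O(|x|^2|y|)$, so $t=O(|x||y|)$.

Cover $\PP(U_+)\times\PP(U_-)$ by bounded parts of the standard affine charts, and let $(a,b)$ denote the normalized representatives in a chart. Modulo $\C^\times$, we may write $(x,y)=(a,sb)$ with $s\neq0$ small. Then $(s,a,b)$ are coordinates on the quotient, and
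\[
f_t=ts\,\ell(a,b)+s^2q_t(a,b)+O(s^3).
\]
We differentiate in $(s,a,b)$ and then put $t=s\kappa$, where $\kappa$ is bounded. After dividing by powers of $s$, we obtain holomorphic equations
\begin{equation}\label{eq:blowup}
\kappa\ell+2q=O(s),\qquad \kappa\,d\ell+dq=O(s),
\end{equation}
where $d$ is taken in $(a,b)$.

Set $s=0$. A solution with $\ell=0$ would have $q=0$ and $dq=-\kappa\,d\ell$, contradicting transversality. Where $\ell\neq0$, the first equation determines $\kappa$, and the second becomes $d(q/\ell^2)=0$. By Lemma \ref{lem:chern}, there are exactly $N(r)$ solutions, all non-degenerate.

By compactness and the implicit function theorem, the small two-sided orbits therefore form $N(r)$ disjoint branches, each parameterized by $s\neq0$. On each branch the energy is $s\,\ell(a,b)+O(s^2)$, with $\ell(a,b)\neq0$. So each branch misses the zero level and meets each small non-zero level once. The representatives $(\sqrt s\,a,\sqrt s\,b)$ tend to $0$ with $s$, and so does $t$. These are all the small orbits on non-zero levels, since such orbits are two-sided.

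It remains to find the multiplicities. Take a tangent vector to the energy level in $\Sigma$ that is fixed by the derivative of the return map. It gives a first-order deformation of the pair $(t,z)$ as a solution of the same energy. The solutions of \eqref{eq:blowup} are non-degenerate, and the energy has non-zero derivative along each branch, so this deformation is a time shift. A time shift is tangent to $\Sigma$ only if it is zero. Hence the vector is zero and the multiplicity is one. \qed

\section{Main results}

\subsection{Splitting the resonance}
We now return to an arbitrary $H$.

\begin{lem}\label{lem:split}
There are arbitrarily small $c$ with the following property. For each $(k,j)$ with $r_{k,j}>0$, the matrix $DX_c(0)$ has a semisimple eigenvalue $\lambda_{k,j}$ of multiplicity $r_{k,j}$, for which $H_c$ satisfies all the hypotheses of Theorem \ref{thm:generic}. The numbers $\lambda_{k,j}/k$ are distinct and arbitrarily close to $i$.
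\end{lem}
\begin{proof}
For $k\ne0$, let $U_k$ be the generalized eigenspace of $A$ for $ik$. There is an orthogonal decomposition $\C^{2n}=U''\oplus\bigoplus_{k\geq1}(U_k\oplus U_{-k})$, in which $U_k$ and $U_{-k}$ are isotropic and dual to each other. So every endomorphism of $U_k$ extends to a linear Hamiltonian vector field on $U_k\oplus U_{-k}$.

For $k\geq1$, put $A|_{U_k}$ in Jordan form. In each block, replace the $j$-th diagonal entry by a number $\lambda_{k,j}$ close to $ik$, choosing these numbers to be linearly independent over $\Q$. Each block now has distinct eigenvalues. So the new matrix is semisimple, and $\lambda_{k,j}$ has multiplicity $r_{k,j}$.

Next, perturb $A|_{U''}$ in $\mathfrak{sp}(U'')$ so that it has no eigenvalue in the countable set $\bigcup\Z\lambda_{k,j}$. This excludes only countably many hypersurfaces. We have now chosen the quadratic part of $c$. Choose its quartic part so that the quartic part of $H_c$ lies in the finitely many dense open sets given by Theorem \ref{thm:generic}.
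\end{proof}

\subsection{Proof of Theorem \ref{thm:count} and Corollary \ref{cor:n}}
Assume that (1) fails, and fix $B$ as in \S\ref{subsec:proper}. For small $\delta$ and small $h\neq0$, every $\delta$-loop of energy $h$ is two-sided and defines a point of $C_0$. The finiteness statements follow from Propositions \ref{prop:cover} and \ref{prop:semi}.

Given $\delta$, choose a new $B$ so small that all loops in it are $\delta$-loops, and let $h\in\Delta_0$. Choose $c$ as in Lemma \ref{lem:split}, small enough for Proposition \ref{prop:semi} and such that $|ik/\lambda_{k,j}-1|<\tau$.

For small $h'\ne0$, Theorem \ref{thm:generic} gives $N(r_{k,j})$ orbits of $H_c$ with energy $h'$ and period near $2\pi i/\lambda_{k,j}$. Traverse each of them $k$ times. The resulting orbits are still distinct. As $h'\to0$, they shrink to $0$, and their values of $t$ tend to $ik/\lambda_{k,j}-1$. So they define points of $C_c$, and different pairs $(k,j)$ give different points. Hence
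\[
d_c\geq\sum_{k,j}N(r_{k,j}),
\]
and Proposition \ref{prop:semi} completes the proof of the theorem.

For the corollary, divide the eigenvalues into classes under commensurability. For each class, choose $\lambda$ such that the class lies in $\Z\lambda$. The numbers $r_{k,j}$, taken over all classes, add up to $n$, and $N(r)\geq r$. A small loop has a non-zero mode with $0<|k|\le K$, so it covers its underlying simple loop at most $K$ times. For small $\delta$, comparison of periods then shows that loops from different classes cannot cover the same simple loop. \qed

\subsection{Proof of Theorem \ref{thm:center}}
Since $\lambda$ is an eigenvalue, we have $r_{1,1}\geq1$. In either case of Theorem \ref{thm:count}, there are two-sided $\delta$-loops for every $\delta$. So $(0,0)$ is in the closure of the set of zeros $(t,v)$ of $F_0$ with $v\in V^\circ$.

By curve selection, there is a holomorphic arc $(t(s),v(s))$ of zeros of $F_0$ that starts at $(0,0)$ and has $v(s)\in V^\circ$ for $s\ne0$. Write $v(s)=(z_k(s))$, and put
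\[
a=\min_{1\le k\le K}\frac{\operatorname{ord}_sz_k}{k},\qquad b=\min_{1\le k\le K}\frac{\operatorname{ord}_sz_{-k}}{k}.
\]
After replacing $s$ by $s^{K!}$, these are positive integers. Let $m=a+b$. With $s=\xi\eta$, define a holomorphic germ $w:(\C^2,0)\to(V,0)$ by
\[
w_0=z_0(s),\qquad w_k=\xi^{mk}\,\frac{z_k(s)}{s^{ak}},\qquad w_{-k}=\eta^{mk}\,\frac{z_{-k}(s)}{s^{bk}}\qquad(1\leq k\leq K).
\]
For $s\ne0$, we have $w(\xi,\eta)=\gamma\,v(s)$ with $\gamma=\xi^b\eta^{-a}$. By Lemma \ref{lem:weights} and continuity, $F_0(t(\xi\eta),w(\xi,\eta))$ vanishes identically. Let $z_{\xi,\eta}$ be the corresponding solution of $(*)$, and define $\Psi(\xi,\eta)=z_{\xi,\eta}(0)$.

Replacing $(\xi,\eta)$ by $(e^{i\theta/m}\xi,e^{-i\theta/m}\eta)$ acts on $w$ by $e^{i\theta}\in\C^\times$. Therefore
\[
\Psi(e^{i\theta/m}\xi,\,e^{-i\theta/m}\eta)=z_{\xi,\eta}(\theta).
\]
Taking $\theta\in2\pi\Z$ gives the invariance under $m$-th roots of unity. Differentiating at $\theta=0$ gives the differential equation, with $\alpha(s)=i/(m(1+t(s)))$.

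Finally, suppose that $\Psi(\xi,\eta)=0$. Then the solution $z_{\xi,\eta}$ is identically zero, so $w(\xi,\eta)=0$. For an index $k$ attaining the minimum $a$, the vector $z_k(s)/s^{ak}$ does not vanish near $s=0$, and hence $\xi=0$. In the same way, $\eta=0$. Thus $\Psi^{-1}(0)=\{0\}$, and $\Psi$ is finite. \qed

\appendix

\section{A Chern number}

In this appendix, we count critical points using logarithmic differentials. The method is standard; compare \cite{CHKS}.

\subsection{Critical points of $q/\ell^2$}
Let $\ell$ be a non-degenerate bilinear form on $\C^r\times\C^r$, and let $Y=\PP^{r-1}\times\PP^{r-1}$. The divisor $\ell=0$ in $Y$ is smooth.

\begin{lem}\label{lem:chern}
For $q$ in a dense Zariski open set of forms of bidegree $(2,2)$, the following hold.
\begin{enumerate}
\item The divisor $q=0$ is smooth and meets $\ell=0$ transversally.
\item The function $q/\ell^2$ has exactly $N(r)$ critical points on $\{\ell\neq0\}$, all non-degenerate.
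\end{enumerate}
\end{lem}
\begin{proof}
For $r=1$, the space $Y$ is a point and $N(1)=1$, so assume that $r>1$. Part (1) is Bertini's theorem. Since $\mathcal O(2,2)$ is very ample, the map $q\mapsto d(q/\ell^2)$ is onto the cotangent space at each point with $\ell\ne0$. Generic smoothness then shows that the critical points are non-degenerate for general $q$. By (1), none of them lies on $q=0$.

Let $Z$ be the normal crossings divisor $q\ell=0$. The section $d\log(q/\ell^2)$ of $\Omega^1_Y(\log Z)$ has residues $1$ and $-2$, so it has no zeros on $Z$. The number of critical points is therefore the top Chern number of this bundle. By the residue sequence, it is the coefficient of $(ab)^{r-1}$ in
\[
\frac{(1-a)^r(1-b)^r}{(1-a-b)(1-2a-2b)} .
\]
Write this coefficient as a residue, and substitute $a=u/(1+u)$ and $b=v/(1+v)$. It becomes the coefficient of $(uv)^{r-1}$ in
\[
\frac{1}{(1-uv)\big((1-u)(1-v)-4uv\big)}=\frac1{1-uv}\sum_{j\ge0}\frac{4^j(uv)^j}{(1-u)^{j+1}(1-v)^{j+1}} .
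\]
The coefficient of $(uv)^d$ in the sum is $\sum_j4^j\binom dj^2$. Adding these for $0\le d\leq r-1$ gives $N(r)$.
\end{proof}

\end{document}
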